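# The largest Fourier dimension of a smooth submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F(k,d)$ be the supremum of the Fourier dimensions of smooth $k$-dimensional submanifolds of $\mathbb R^d$. Fraser proved that $F(k,d)\le C_kd^{-1/k}$. Denson treated curves and determined when a Salem submanifold exists. We prove that $F(k,d)\sim 2k\,(k!\,d)^{-1/k}$ for every fixed $k$, and we find the exact value for a positive proportion of all $d$. We determine $F(k,d)$ up to an absolute factor for all $k<d$. For surfaces we find $F(2,d)$ exactly for every $d$.

## 1. Introduction

The Fourier dimension $\dim_{\rm F}X$ of $X\subset\mathbb R^d$ is the supremum of those $s\le d$ for which $X$ carries a nonzero finite measure with $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$. For $1\le k<d$ put
$$F(k,d)=\sup\{\dim_{\rm F}M:\ M\subset\mathbb R^d\text{ an embedded }C^\infty\text{ submanifold of dimension }k\}.$$

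### Previous results

Fraser [Fr, §4.3], using quantitative flatness and a theorem of Gressman, proved
$$F(k,d)\le \frac{2kd}{Q(k,d)}, \tag{1.1}$$
where $Q(k,d)$ is the least possible sum of the degrees of $d$ distinct nonconstant monomials in $k$ variables. This gives $F(1,d)\le 4/(d+1)$ and $F(k,d)\le C_kd^{-1/k}$.

Denson [De] then proved that nondegenerate curves have Fourier dimension $2/d$. He also proved that $F(k,d)=k$ when $d-k\le\rho(k/2)+1$, where $\rho$ is the Radon–Hurwitz function (zero at non-integers), and that $F(k,d)\le k-\frac13$ otherwise.

To my knowledge these are the best previous results. For $k\ge2$ they determine neither the asymptotics of $F$ nor any value of $F(2,d)$ with $d\ge5$. For example, for $5\le d\le10$ they give $F(2,d)\le5/3$.

### New results

Let $d_m=\binom{m+k-1}{k}$, the number of monomials of degree less than $m$ in $k$ variables. Throughout, $m=m(k,d)\ge2$ is defined by
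$$d_m\le d<d_{m+1}.$$

**Theorem 1.**

(a) For all $1\le k<d$,
$$\frac{k}{4m}\le F(k,d)\le\frac{2k}{m}.$$

(b) For each $k$ there is $m_0(k)$ such that, when $m\ge m_0(k)$,
$$\frac{2k}{m+1}\le F(k,d)\le \frac{2k}{m},$$
and
$$F(k,d)=\frac{2k}{m}\qquad\text{if } d-d_m\le\tfrac16(d_{m+1}-d_m).$$
In particular, $F(k,d)=2k\,(k!\,d)^{-1/k}\,(1+O_k(d^{-1/k}))$.

Since $Q(k,d)<md$, the upper bound strictly improves (1.1) for all $k<d$. For fixed $k$ the ratio of the two bounds tends to $(k+1)/k$, and (b) shows that no further asymptotic improvement is possible.

**Theorem 2.** Write $d=m(m+1)/2+r$ with $m\ge2$ and $0\le r\le m$. Then
$$F(2,d)=\frac4{m+\tau},$$
where $\tau$ is given by the first applicable line below.

| Case | Condition | $\tau$ |
|---|---|---|
| A | $m$ odd and $r$ even | $\max\{0,\frac{2r+2-m}{2r+3}\}$ |
| B | $r\le m/2$ | $0$ |
| C | $r=m$ | $\frac{m+2-2i}{2m+3-4i}$, where $i$ is the largest odd integer $\le\frac{m+1}3$ |
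| D | $r=(m+1)/2$ | $\frac1{r+2}$ |
| E | otherwise | $\frac{2r-m}{2r-1}$ |

The supremum is attained by a real-analytic surface.

The first values are:

| $d$ | 3, 4 | 5 | 6, 7 | 8 | 9 | 10–12 | 13 | 14 | 15, 16 |
|---|---|---|---|---|---|---|---|---|---|
| $F(2,d)$ | 2 | 3/2 | 4/3 | 7/6 | 10/9 | 1 | 10/11 | 7/8 | 4/5 |

For $k\ge3$ we do not find the exact value for every $d$, and we do not compute $m_0(k)$.

### Method and credit

The upper bound in Theorem 1 is a short Knapp argument of the kind used in [Fr] and, in the form needed here, in [De]. The main work is in the lower bounds. Monomial examples such as the full Veronese embedding lose a factor $k$, because of phases like $x_1^m$. We use generic polynomial maps instead.

The key step is a lower bound for the codimension of the set of polynomials with small log canonical threshold (Proposition 3.1). Comparing such thresholds with monomial weights, and then applying the AM–GM inequality, is an idea of de Fernex, Ein and Mustață [dFEM]. The study of oscillation indices in generic families, and of the codimensions of the corresponding strata, goes back to Arnold and Varchenko.

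### Notation

Let $\mathbb N=\{0,1,\dots\}$. For $w\in(0,\infty)^k$ put
$$|w|=\sum_j w_j,\qquad \operatorname{osc}w=\max_j w_j-\min_j w_j,$$
$$\Sigma(w)=\{\alpha\in\mathbb N^k:w\cdot\alpha<1\},\qquad N(w)=\#\Sigma(w).$$
Define
$$c_1(k,d)=\inf_{N(w)\le d}\frac{|w|}{1+\operatorname{osc}w},\qquad c_2(k,d)=\inf_{N(w)\le d}|w|.$$
We have $c_1\le1$: take $w=1$ if $k=1$, and $w=(1,\dots,1,t)$ with $t\to\infty$ otherwise.

For a tuple $G$ of holomorphic germs at $0\in\mathbb C^k$, the log canonical threshold $\operatorname{lct}(G)$ is the supremum of those $c$ for which $|G|^{-2c}$ is integrable near $0$. It depends only on the ideal generated by $G$.

### Results used

Besides resolution of singularities and basic semialgebraic geometry, we use the following.

**(DK)** [DK, Theorem 0.2]. If $G_n\to G$ uniformly near $0$ and $c<\operatorname{lct}(G)$, then $\int_U|G_n|^{-2c}$ is bounded for large $n$, for some neighbourhood $U$ of $0$. We also use that $\operatorname{lct}$ is Zariski lower semicontinuous in algebraic families [La, §9.5.D].

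**(SS)** [BGZZ, Theorem 1.1]. For real polynomials $f$ of bounded degree,
$$\Big|\int_{[0,1]^k}e^{2\pi if}\Big|\lesssim\sup_{t\in\mathbb R}\big|\{x\in[0,1]^k:t\le f(x)\le t+1\}\big|.$$

**(Gr)** Grünbaum's inequality; see [LV]. A real random variable $Y$ with mean zero and a log-concave density satisfies $\mathbb P(Y>0)\ge1/e$.

**(VK)** [Va, Ka]. Let $f\not\equiv0$ be real-analytic near $0\in\mathbb R^2$, with $f(0)=0$ and $\nabla f(0)=0$. Its Newton distance is the least $t$ for which $(t,t)$ lies in its Newton polyhedron. Its height $h(f)$ is the supremum of the Newton distances over all analytic local coordinates. If $f_\xi$ is an analytic family with $f_{\xi_0}=f$, then for smooth $a$ supported sufficiently near $0$,
$$\Big|\int e^{i\lambda f_\xi}a\Big|\lesssim\lambda^{-1/h(f)}\log\lambda\qquad(\lambda\ge2),$$
uniformly for $\xi$ near $\xi_0$.

## 2. The upper bound

Let $\mu\ne0$ be a measure on $M$ with $|\widehat\mu(\xi)|\lesssim|\xi|^{-\beta}$. Multiplication by a smooth cutoff preserves this estimate. So, after a rotation, we may assume that $\mu$ has compact support in a graph parametrized by $\varphi(u)=(u,\psi(u))$. Let $\nu$ be the projection of $\mu$ to $\mathbb R^k$, and let $K=\operatorname{supp}\nu$.

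Fix $w\in(0,1)^k$. For $u\in K$ and $O\in O(k)$, call $(u,O)$ *flat* if the vectors
$$\partial_v^\alpha\varphi(u+Ov)\big|_{v=0},\qquad \alpha\in\Sigma(w)\setminus\{0\},\tag{2.1}$$
do not span $\mathbb R^d$.

**Lemma 2.1.** Fix $A\ge1$. Uniformly over flat $(u,O)$ and large $\lambda$, the box
$$R=u+O\prod_j[-A\lambda^{-w_j},A\lambda^{-w_j}]$$
satisfies $\nu(R)\lesssim\lambda^{-\beta}$.

*Proof.* Let $\xi$ be a unit vector orthogonal to the vectors (2.1). By Taylor's theorem, $|\xi\cdot(\varphi-\varphi(u))|\lesssim1/\lambda$ on the doubled box $2R$. Let $\chi\ge 0$ be an affine rescaling of a fixed bump function, equal to $1$ on $R$ and supported in $2R$. For a small constant $b>0$,
$$\tfrac12\nu(R)\le\Big|\int\chi\, e^{-2\pi ib\lambda\xi\cdot\varphi}\,d\nu\Big|=\Big|\int_{\mathbb R^k}\widehat\chi(\eta)\,\widehat\mu\big(b\lambda\xi-(\eta,0)\big)\,d\eta\Big|.$$
The region $|\eta|\le b\lambda/2$ contributes $O(\lambda^{-\beta})$, because $\|\widehat\chi\|_1\lesssim1$. The rest decays faster than any power of $\lambda$, because every $w_j<1$. ∎

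If $N(w)\le d$, then every $(u,O)$ is flat. We can cover $K$ by $O(\lambda^{|w|})$ parallel boxes centred in $K$, so $0<\nu(K)\lesssim\lambda^{|w|-\beta}$. Hence
$$F(k,d)\le2|w|\qquad\text{whenever }w\in(0,1)^k\text{ and }N(w)\le d.\tag{2.2}$$
The choice $w=(1/m,\dots,1/m)$ has $N(w)=d_m$, and gives $F(k,d)\le2k/m$.

## 3. Polynomials with small log canonical threshold

Let $P$ be the space of complex polynomials in $k$ variables of degree at most $d$ with no constant term. For $f\in P$ put $\mathfrak a_1(f)=(f)$ and $\mathfrak a_2(f)=(f,\partial_1f,\dots,\partial_kf)$. The sets
$$Z_i=\{0\}\cup\{f\in P\setminus\{0\}:\operatorname{lct}(\mathfrak a_i(f))<c_i\},\qquad i=1,2,$$
are Zariski closed cones.

**Proposition 3.1.** Each $Z_i$ has codimension at least $d$ in $P$.

*Proof.* Since $\dim P\ge d$, we may assume $Z_i\neq\{0\}$. Let $Y\not\ni0$ be a smooth dense Zariski open subset of a component of $Z_i$ of maximal dimension. Write $f_t$ for the polynomial corresponding to $t\in Y$. We will bound the tangent space of $Y$ at a general point.

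*Step 1: a valuation.* Take a log resolution $\pi:X\to Y\times\mathbb C^k$ of the ideals $\mathfrak a_i(f_t)$ and $\mathfrak m=(x_1,\dots,x_k)$. Apply generic smoothness to $X$ and to the strata of the normal crossing divisor. This gives a point $f\in Y$ with the following properties.

* The fibre $X_f\to\mathbb C^k$ is proper and birational.
* At each point of $X_f$ there are local holomorphic coordinates $(t,y)$ on $X$, with $t$ pulled back from $Y$, in which both ideals are generated by monomials in $y$ and $\det(\partial x/\partial y)$ is a unit times a monomial in $y$.

Write $y^a$ for the generator of $\mathfrak a_i$ and $\prod_l y_l^{b_l-1}$ for the Jacobian monomial. Since $\operatorname{lct}(\mathfrak a_i(f))<c_i$, the change of variables formula shows that, at some point of $X_f$ above $0$, some index $l$ satisfies $b_l<c_ia_l$. Fix this point and choose $s\in(0,\infty)^k$ with
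$$s\cdot a=1,\qquad s\cdot b<c_i.$$
For a germ $g=\sum g_\gamma y^\gamma$ on $X_f$, put $v(g)=\min\{s\cdot\gamma:g_\gamma\ne0\}$. We regard polynomials in $x$ as germs on $X_f$, and the value of $v$ on an ideal means its minimum there. Then $v$ is a valuation with $v(\mathfrak a_i(f))=1$ and $v(\mathfrak m)>0$.

After a generic linear change of the coordinates $x$, we have
$$v(x_1)=v(\mathfrak m),\qquad v(\partial_kf)=\min_jv(\partial_jf).\tag{3.1}$$

*Step 2: weights.* Extend $v$ to holomorphic differential forms by taking the least value of their coefficients in the frame generated by the forms $dy_l/y_l$. Then
$$v(g\omega)=v(g)+v(\omega),\qquad v(\omega\wedge\omega')\ge v(\omega)+v(\omega'),\qquad v(dg)\ge v(g).$$
The last inequality is an equality if $g(0)=0$. Set
$$A_0=0,\qquad A_j=v(dx_1\wedge\dots\wedge dx_j),\qquad w_j=A_j-A_{j-1}.$$
Then $w_1=v(\mathfrak m)$ and $\sum_j w_j=A_k=s\cdot b<c_i$.

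For $g\in\mathbb C[x_1,\dots,x_j]$ we have
$$dx_1\wedge\dots\wedge dx_{j-1}\wedge dg=\partial_jg\;dx_1\wedge\dots\wedge dx_j,$$
and therefore
$$v(g)\le v(\partial_jg)+w_j.\tag{3.2}$$
Taking $g=x_j$ shows that $w_j>0$.

Now let $g\ne0$ be any polynomial, and let $x^\alpha$ be its lexicographically largest monomial, with $x_k$ the most significant variable. Applying $\partial_k^{\alpha_k}$ gives a polynomial in $x_1,\dots,x_{k-1}$. Applying $\partial_{k-1}^{\alpha_{k-1}}$ next, and so on, ends with a nonzero constant. By (3.2),
$$v(g)\le w\cdot\alpha.\tag{3.3}$$

*Step 3: tangent vectors.* Let $g\in T_fY\subset P$, and let $\partial_t$ be the corresponding derivative in the coordinates $(t,y)$. On $X_f$ the chain rule gives
$$g=\partial_t\big[f_t(x(t,y))\big]-\sum_j\partial_jf\cdot\partial_tx_j.$$
Differentiation in $t$ preserves divisibility by a monomial in $y$. So the first term has value at least $1$, and $v(\partial_tx_j)\ge v(\mathfrak m)=w_1$. By (3.1),
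$$v(g)\ge\min\{1,\ v(\partial_kf)+w_1\}.$$
If $i=2$, then $v(\partial_kf)\ge1$. If $i=1$, then (3.2) gives $v(\partial_kf)\ge1-w_k$. Hence
$$v(g)\ge T\quad\text{for all }g\in T_fY,\qquad\text{where } T=\begin{cases}1-\operatorname{osc}w,&i=1,\\1,&i=2.\end{cases}\tag{3.4}$$
Here $T>0$, because $|w|<c_1\le1$ when $i=1$.

*Step 4: counting.* Put $w'=w/T$. If $i=2$, then $|w'|<c_2$. If $i=1$, then $|w'|/(1+\operatorname{osc}w')=|w|<c_1$. In both cases the definition of $c_i$ gives $N(w')\ge d+1$.

The set $\Sigma(w')$ is closed under decreasing coordinates, so it contains $d$ nonzero exponents of degree at most $d$. By (3.3), every nonzero combination $g$ of the corresponding monomials has $v(g)<T$. By (3.4), their span meets $T_fY$ only in $0$. Thus $\dim Y\le\dim P-d$. ∎

**Corollary 3.2.** There is a real polynomial map $\varphi:\mathbb R^k\to\mathbb R^d$, with $\varphi(0)=0$ and immersive at $0$, such that for all $\xi\ne0$,
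$$\operatorname{lct}(\xi\cdot\varphi)\ge c_1,\qquad\operatorname{lct}(\nabla(\xi\cdot\varphi))\ge c_2.$$

*Proof.* For each $[\xi]\in\mathbb{CP}^{d-1}$, the condition $\xi\cdot\varphi\in Z_1\cup Z_2$ has codimension at least $d$ in $P^d$. The maps satisfying it for some $[\xi]$ therefore lie in a proper subvariety. So do the maps that are not immersive at $0$. Choose a real $\varphi$ outside both subvarieties. Finally, $\operatorname{lct}(\nabla f)=\operatorname{lct}(\mathfrak a_2(f))$, because $|f|\lesssim|\nabla f|$ near $0$ by the Łojasiewicz gradient inequality. ∎

## 4. From complex thresholds to Fourier decay

We need real sublevel set estimates that are uniform in $\xi$. We obtain them from (DK) by comparing real and complex volumes. In this section tuples carry the maximum norm. A semialgebraic object has *bounded complexity* if it is defined by a bounded number of polynomials of bounded degree, with arbitrary coefficients.

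The first lemma is a form of the Bernstein inequality for algebraic functions; compare [RY].

**Lemma 4.1.** Let $g:(0,1)^k\to[-1,1]$ be semialgebraic of bounded complexity. There is a polydisc $\Omega$ with real centre and radius $\gtrsim1$, with $\Omega\cap\mathbb R^k\subset(0,1)^k$, such that $g|_{\Omega\cap\mathbb R^k}$ extends holomorphically to $\Omega$ with modulus less than $3$.

*Proof.* The graph of $g$ lies in the zero set of a nonzero squarefree polynomial $q(u,z)$ of bounded degree. Normalize its coefficient norm to $1$. Consider three nonzero polynomials in $u$ of bounded degree:

* the resultant of $q$ and $\partial_zq$ with respect to $z$;
* a coefficient of $q(u,\cdot)$ of largest norm;
* a polynomial off whose zero set $g$ is continuous.

Normalize each to have norm $1$. By compactness, there is $u_0\in[\frac14,\frac34]^k$ at which all three have modulus $\gtrsim1$. In particular, $q(u_0,\cdot)$ has norm $\approx1$. By compactness again, $|q(u_0,z)|\gtrsim1$ on some circle $|z|=R$ with $2\le R\le3$.

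All these lower bounds persist for $u$ in a polydisc $\Omega$ about $u_0$ of radius $\gtrsim1$. On $\Omega$, the roots of $q(u,\cdot)$ are holomorphic functions that never meet each other or the circle. By continuity, $g$ coincides with one of them on $\Omega\cap\mathbb R^k$. That root stays inside the circle. ∎

**Lemma 4.2.** Let $G$ be a tuple of boundedly many real polynomials of bounded degree, and let $V$ be the volume of $S=\{x\in[-1,1]^k:|G(x)|\le1\}$. For every $\eta>0$,
$$\operatorname{vol}_{2k}\{z\in\mathbb C^k:|z|<3,\ |G(z)|<3\}\gtrsim_\eta V^{2+\eta},$$
with a constant independent of the coefficients of $G$.

*Proof.* We first claim that any semialgebraic $S\subset[-1,1]^k$ of bounded complexity and volume $V>0$ admits a semialgebraic map $\Phi:(0,1)^k\to S$ of bounded complexity of the form
$$\Phi_j(u)=a_j(u_1,\dots,u_{j-1})+r_ju_j,\tag{4.1}$$
with constants $r_j>0$ satisfying $\prod r_j\gtrsim V/\log^{k-1}(2+1/V)$.

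For $k=1$, the set $S$ contains an interval of length $\gtrsim V$. For $k>1$, let $\ell(x')$ be the greatest length of an interval in the fibre of $S$ above $x'\in\mathbb R^{k-1}$. The fibres have boundedly many components, so $\int\ell\gtrsim V$. Dyadic pigeonholing gives $r_k$ such that $S'=\{\ell\ge r_k\}$ satisfies
$$r_k|S'|\gtrsim V/\log(2+1/V).$$
Apply the inductive hypothesis to $S'$, obtaining $\Phi'$. Let $a_k(u')$ be the least $a$ such that $(a,a+r_k)$ lies in the fibre above $\Phi'(u')$. Quantifier elimination keeps all complexities bounded. This proves the claim.

Now apply Lemma 4.1 successively, on nested cubes, to the components of $\Phi$ and of $G\circ\Phi$. They all extend holomorphically, with modulus less than $3$, to one polydisc $\Omega$ of radius $\gtrsim1$.

By the identity theorem, the extension of $\Phi$ still has the form (4.1), and its composition with $G$ is the extension of $G\circ\Phi$. So $\Phi$ is injective on $\Omega$ and has real Jacobian $(\prod r_j)^2$. Its image lies in the required set and has volume $\gtrsim(\prod r_j)^2$. ∎

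**Proposition 4.3.** $F(k,d)\ge\max\{2c_1,c_2\}$.

*Proof.* Take $\varphi$ from Corollary 3.2, and let $M$ be the image of a small ball on which $\varphi$ is an embedding. Consider the families
$$\mathcal G_1=\{\xi\cdot\varphi-t:|\xi|=1,\ t\in\mathbb R\},\qquad\mathcal G_2=\{\nabla(\xi\cdot\varphi):|\xi|=1\}.$$
Every member of $\mathcal G_i$ has threshold at least $c_i$; when $t\ne0$ the threshold is infinite.

Fix $0<c<c_i$. There is $\rho>0$ such that $\int_{|z|<3\rho}|G|^{-2c}$ is bounded over $G\in\mathcal G_i$. Indeed, otherwise there are $G_n\in\mathcal G_i$ with $\int_{|z|<1/n}|G_n|^{-2c}>n$. Their parameters are bounded, so a subsequence converges in $\mathcal G_i$, contradicting (DK).

By Chebyshev's inequality, $\{|z|<3\rho:|G(z)|<3\varepsilon\}$ has volume $O(\varepsilon^{2c})$. Applying Lemma 4.2 to $G(\rho\,\cdot)/\varepsilon$ gives, for every $c'<c$ and all $0<\varepsilon\le 1$,
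$$|\{x\in[-\rho,\rho]^k:|G(x)|\le\varepsilon\}|\lesssim\varepsilon^{c'}\qquad\text{uniformly in }G\in\mathcal G_i.\tag{4.2}$$

For $i=1$, let $\mu$ be the image under $\varphi$ of Lebesgue measure on $[-\rho,\rho]^k$. By (SS) and (4.2), $|\widehat\mu(\lambda\xi)|\lesssim\lambda^{-c'}$. Hence $\dim_{\rm F}M\ge2c_1$.

For $i=2$, let $\mu$ be the image of a smooth density supported in $(-\rho,\rho)^k$. Split the integral defining $\widehat\mu(\lambda\xi)$ by a smooth partition of unity at scale $\lambda^{-1/2}$, and fix a small $\eta>0$. Suppose that $|\nabla(\xi\cdot\varphi)|>\lambda^{-1/2+\eta}$ somewhere on a piece. After rescaling that piece to unit size, the phase has gradient $\gtrsim\lambda^\eta$ and bounded higher derivatives. Integration by parts shows that such pieces contribute $O(\lambda^{-n})$ for every $n$. By (4.2), the other pieces contribute $O(\lambda^{-(1/2-\eta)c'})$. Hence $\dim_{\rm F}M\ge c_2$. ∎

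## 5. Lattice points and the proof of Theorem 1

The upper bounds were proved in Section 2. By Proposition 4.3, it remains to estimate $c_1$ and $c_2$.

### Part (a)

Suppose $N(w)\le d$, and choose $\alpha$ uniformly from $\{\alpha\in\mathbb N^k:|\alpha|\le2m\}$. This set has $\binom{2m+k}k$ elements. That number is at least $2\big(\binom{m+k}k-1\big)$, which is at least $2d$. So $\mathbb P(w\cdot\alpha\ge1)\ge\frac12$. Since $\mathbb E(w\cdot\alpha)=2m|w|/(k+1)$, we get $c_2\ge(k+1)/(4m)$. This proves (a).

### Part (b)

If $k=1$, then $m=d$ and $c_1=1/d$, so we assume $k\ge2$.

**Lemma 5.1.** If $Y$ has mean zero and a log-concave density $\varrho$, then $\mathbb E\lceil Y\rceil\ge1/(2e)$.

*Proof.* Let $\varrho$ have its maximum $\Lambda$ at $y_0$. Note that $\mathbb E\lceil Y\rceil=\mathbb E(\lceil Y\rceil-Y)$, the mean of a nonnegative variable.

If $y_0\le0$, then $\varrho$ is nonincreasing on each $(n,n+1]$ with $n\ge0$. The conditional mean of $\lceil Y\rceil-Y$ on such an interval is therefore at least $\frac12$, and (Gr) gives the claim.

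If $\Lambda\le2$, put $\Psi(y)=\{y\}(1-\{y\})/2\in[0,\frac18]$. The positive variation of $\varrho$ is $\Lambda$, so integration by parts gives
$$\mathbb E(\lceil Y\rceil-Y)=\tfrac12-\int\Psi\,d\varrho\ge\tfrac12-\tfrac\Lambda8\ge\tfrac14.$$

Finally, let $y_0>0$ and $\Lambda>2$. The distribution function of $Y$ is log-concave, and its left logarithmic derivative at $y_0$ is at least $\Lambda$. Hence $\mathbb P(Y\le-n)\le e^{-2n}$, and
$$\mathbb E\lceil Y\rceil\ge\mathbb P(Y>0)-\sum_{n\ge1}\mathbb P(Y\le-n)\ge\frac1e-\frac1{e^2-1}>\frac1{2e}.\qquad∎$$

**Lemma 5.2.** Fix $k\ge2$ and let $m$ be large. If $|w|/(1+\operatorname{osc}w)<k/m$, then
$$N(w)-d_m\ge\Big(\frac1{2e}-O_k(m^{-1/2})\Big)(d_{m+1}-d_m).$$

*Proof.* We may assume $N(w)<d_{m+1}$. Put $\sigma=\operatorname{osc}w$. Then $\sigma>0$, since otherwise all $w_j<1/m$ and $N(w)\ge d_{m+1}$.

*The weights are nearly equal.* Since $\sigma\le|w|$, the arithmetic mean of the $w_j$ is at most $1/(m-k)$. The unit cubes based at the points of $\Sigma(w)$ cover the simplex $\{x\ge0:w\cdot x<1\}$. Thus
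$$\frac1{k!\prod w_j}\le N(w)\le\frac{(m+k)^k}{k!},$$
so the geometric mean is at least $1/(m+k)$. The difference of the two means is at least $(\sqrt{\max w_j}-\sqrt{\min w_j})^2/k$. It follows that $\sigma=O(m^{-3/2})$ and $w_j\sim1/m$.

*Counting by degree.* Let $L_n=d_{n+1}-d_n$ be the number of exponents of degree $n$, and let $q_n$ be the proportion of them that lie in $\Sigma(w)$. Let $X$ be uniformly distributed on the simplex $\{x\ge0:\sum x_j=1\}$. The elementary lattice point estimate for convex sets gives
$$q_n=\mathbb P(n\,w\cdot X<1)+O_k(1/n).$$
There is no error unless $1/\max w_j\le n\le1/\min w_j$. This range contains $O(m^{1/2})$ integers, each comparable to $m$. Since $L_n$ is nondecreasing,
$$\begin{aligned}N(w)-d_m&=\sum_{n\ge m}L_nq_n-\sum_{n<m}L_n(1-q_n)\\&\ge L_m\Big(\sum_{n\ge0}q_n-m\Big)=L_m\Big(\mathbb E\Big\lceil\frac1{w\cdot X}-m\Big\rceil+O(m^{-1/2})\Big).\end{aligned}$$

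*Linearizing.* Put $Y=m^2(|w|/k-w\cdot X)$. The inequality $1/x\ge2m-m^2x$ and the hypothesis give
$$\frac1{w\cdot X}-m\ge Y-m\sigma.$$
The variable $Y$ has mean zero and a log-concave density $\varrho$. It is an affine function of a uniform point in a fixed simplex, with range of length $m^2\sigma$. So $\Lambda=\max\varrho\lesssim_k1/(m^2\sigma)$.

By unimodality, $\sum_{n\in\mathbb Z}\varrho(n+t)\le1+\Lambda$ for every $t$. Hence
$$\mathbb E\lceil Y\rceil-\mathbb E\lceil Y-m\sigma\rceil\le m\sigma(1+\Lambda)=O(m^{-1/2}).$$
Lemma 5.1 completes the proof. ∎

Since $1/(2e)>1/6$, Lemma 5.2 shows that $c_1(k,d)\ge k/m$ when $m$ is large and $d-d_m\le\frac16(d_{m+1}-d_m)$. For these $d$ we get $F(k,d)=2k/m$. For the remaining $d$, monotonicity gives $c_1(k,d)\ge c_1(k,d_{m+1})\ge k/(m+1)$. Finally, $m^k\le k!\,d\le(m+k)^k$ gives the asymptotic formula. Theorem 1 is proved. ∎

## 6. Surfaces: proof of Theorem 2

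Now $k=2$. For $d=3,4$, stationary phase shows that the surfaces $(x,y,xy)$ and $(x,y,xy,x^2-y^2)$ have Fourier dimension $2$. So assume $d\ge5$, and put
$$H=m+\tau,\qquad h=H/2.$$
In case C we have $\frac12<\tau<1$. In the other cases, $\tau<\frac12$ and $r<m$. In case D, $r$ is odd and $r\ge3$.

For $0<w_1<w_2$, define the decreasing affine function
$$z(n)=\frac{1-nw_1}{w_2-w_1}.$$
A point $(n-j,j)\in\mathbb N^2$ lies in $\Sigma(w)$ exactly when $j<z(n)$. So the number of points of degree $n$ in $\Sigma(w)$ is
$$a_n=\min\{n+1,\lceil z(n)\rceil_+\}.$$
Also, $z(H)-H/2$ has the same sign as $1/h-|w|$.

### 6.1. The upper bound

If $\tau=0$, use Theorem 1(a). If $\tau>0$, define $z$, and hence $w$, by the following table.

| Case | A | C | D | E |
|---|---|---|---|---|
| $z(m)$ | $r+1$ | $m+1-i$ | $r$ | $r$ |
| $z(m+1)$ | $0$ | $i$ | $(r-1)/2$ | $1$ |

Substitution gives $z(H)=H/2$, so $|w|=1/h$. Since $z(m)-z(m+1)\ge1$, we have $w_1<w_2\le2w_1$.

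In each case $a_m=z(m)$, $a_{m+1}=z(m+1)$ and $a_{m+2}=0$. All points of degree less than $m$ belong to $\Sigma(w)$, except that $a_{m-1}=(3r+1)/2$ in case D. It follows that $w_2<1$. Since each full degree contributes the even number $n(n+1)$ to the sum below, it also follows that
$$N(w)=d+1\qquad\text{and}\qquad\sum_{\alpha\in\Sigma(w)}|\alpha|\ \text{ is odd}.\tag{6.1}$$

Take $\mu,\beta,\nu,K$ as in Section 2, and let $O_\theta$ be rotation by $\theta$. Let $\Delta(u,\theta)$ be the determinant of the $d$ vectors (2.1) for $O=O_\theta$. It is a trigonometric polynomial in $\theta$ with smooth coefficients. By (6.1), $\Delta(u,\theta+\pi)=-\Delta(u,\theta)$.

*Claim.* There are a disc $B$ with $\nu(B)>0$ and a Lipschitz function $\theta$ on $B$ such that $\Delta(u,\theta(u))=0$ for all $u\in K\cap B$.

If $\Delta$ vanishes on $K\times\mathbb R$, take $\theta=0$. Otherwise $\Delta(u,\cdot)$ has a zero of finite odd multiplicity for some $u\in K$. Choose such a zero $(u_0,\theta_0)\in K\times\mathbb R$ whose multiplicity $n$ is least.

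Take a small interval $I$ about $\theta_0$, and then a small disc $B$ about $u_0$. We can arrange that, for $u\in B$, the function $\Delta(u,\cdot)$ has opposite signs at the ends of $I$, and $\partial_\theta^{n-1}\Delta(u,\cdot)$ has a unique zero $\theta(u)\in I$. By the implicit function theorem, $\theta(u)$ is smooth. If $u\in K\cap B$, then $\Delta(u,\cdot)$ has a zero of odd multiplicity in $I$. By minimality this multiplicity is at least $n$, so the zero is $\theta(u)$. This proves the claim.

Cover $B$ by $O(\lambda^{2w_1})$ squares of side $\lambda^{-w_1}$. On each square, $\theta$ varies by $O(\lambda^{-w_1})$. Cut the square into $O(\lambda^{w_2-w_1})$ strips of width $\lambda^{-w_2}$, parallel to one of the directions that $\theta$ takes there.

Since $\lambda^{-2w_1}\le\lambda^{-w_2}$, a strip containing a point $u\in K\cap B$ lies in the box of Lemma 2.1 for the flat pair $(u,O_{\theta(u)})$, with a fixed $A$. Therefore $0<\nu(B)\lesssim\lambda^{|w|-\beta}$. This gives $\beta\le1/h$, that is, $F(2,d)\le4/H$.

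### 6.2. A counting lemma

Let $0<w_1<w_2$ and $\Sigma=\Sigma(w)$. Let $n_j$ be the number of points of $\Sigma$ with second coordinate $j$. The $n_j$ decrease strictly until they reach $0$. Put
$$N=\#\Sigma,\qquad p=\max_j(n_j-n_{j+1})-1.$$
As we show in §6.3, $p$ parameters suffice to describe the coordinate changes relevant to $\Sigma$.

In cases B–E, define an exceptional set $\Sigma^*$. It consists of all points of degree less than $m$, together with the points $(n-j,j)$ with $n\in\{m,m+1\}$ and $0\le j<a_n^*$, where
$$(a_m^*,a_{m+1}^*)=\begin{cases}(m-i,\ i+1)&\text{in case C},\\(r+1,\ 0)&\text{in cases B, D, E}.\end{cases}$$
Note that $\#\Sigma^*=d+1$, and that $na_n^*$ is even for both $n=m$ and $n=m+1$.

**Lemma 6.1.** If $|w|<1/h$, then either $N\ge d+1+p$, or we are in one of cases B–E with $p\le1$ and $\Sigma=\Sigma^*$.

*Proof when $p\le1$.* Let $m-q$ be the least degree of a point outside $\Sigma$. If $q<0$, then $N\ge d_{m+1}+p\ge d+1+p$. So assume $q\ge0$ and $N\le d+1$. We must show that $\Sigma=\Sigma^*$.

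For $n\ge m-q$ we have $a_n=\lceil z(n)\rceil_+\ge z(n)$, and
$$S:=N-d_m=\sum_{n\ge m-q}a_n-qm+\frac{q(q-1)}2\le r+1.\tag{6.2}$$
The hypothesis $z(H)>H/2$ can be written in either of the forms
$$(1-\tau)z(m)+\tau z(m+1)>H/2,\tag{6.3}$$
$$(2-\tau)z(m)+\tau z(m+2)>H.\tag{6.4}$$

*Case B.* Here $z(m)>m/2$. So $a_m\ge r+1$, and $a_{m-j}+a_{m+j}\ge m+1$ for $1\le j\le q$. Thus $S\ge r+1+q(q+1)/2$, and (6.2) forces $\Sigma=\Sigma^*$.

*Case C.* Here $2z(m+\frac12)>m$, so $a_{m-j}+a_{m+1+j}\ge m+1$ for $0\le j\le q$. Thus $S\ge m+1+q(q+1)/2$. By (6.2), $q=0$ and $(a_m,a_{m+1},a_{m+2})=(m+1-l,\,l,\,0)$ for some $l\le(m+1)/2$.

Inequality (6.3) gives $\frac{m+2-2l}{2m+3-4l}>\tau$, so $l>i$. Inequality (6.4) gives $\frac32(m+1-l)>m+\frac12$, so $l\le(m+1)/3$. By the definition of $i$, we get $l=i+1$, and $\Sigma=\Sigma^*$.

*An estimate for cases A, D, E.* Put $\gamma_q=(2q+1)\tau/(q+1-\tau)$. Since $\tau<\frac12$, we have $0\le\gamma_0\le\gamma_q\le1$. Unit masses at $m-q,\dots,m+q$, together with mass $\gamma_q$ at $m+q+1$, have barycentre $H$. So the sum in (6.2) exceeds $(2q+1+\gamma_q)H/2$. This gives
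$$S>G+q\tau+\frac{q(q-1)}2+(\gamma_q-\gamma_0)\frac H2,\qquad\text{where } G=\frac H{2(1-\tau)}.\tag{6.5}$$

*Case A.* Here $G\ge r+1$, so (6.5) contradicts (6.2).

*Cases D and E.* Put $\tau_0=(2r-m)/(2r-1)>0$. Then $\tau\ge\tau_0$, with equality in case E. Hence $G\ge r+\tau_0/(1-\tau_0)>r$. By (6.2) and (6.5), $S=r+1$ and $q\le1$.

Suppose $q=0$. If $a_{m+1}\ge1$, then (6.3) gives $(1-\tau)r+\tau>H/2$, which says $\tau<\tau_0$. So $a_{m+1}=0$ and $\Sigma=\Sigma^*$.

It remains to exclude $q=1$. Put $s=r-m/2$. Then $s=\frac12$ in case D, and $s\ge1$ in case E. If $s\ge2$, then $\tau G>\tau r>s\ge2$, so
$$(\gamma_1-\gamma_0)\frac H2=\tau G\,\frac{1-2\tau}{2-\tau}\ge1-2\tau.$$
As $G\ge r+\tau$, (6.5) gives $S>r+1$, a contradiction.

For $s\le\frac32$, put $u=z(m)-m/2>0$ and $b=a_{m+2}$. We have $a_{m-1}+a_{m+1}\ge m+\lceil2u\rceil$. So (6.2) and (6.4) give
$$a_m+\lceil2u\rceil+b\le r+1,\qquad u>\frac{\tau}{2-\tau}\cdot\frac{m+2-2b}2.\tag{6.6}$$
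Since $a_m>m/2$, we have $b=0$ if $s\le1$, and $b\le1$ if $s=\frac32$.

If $s\in\{1,\frac32\}$, then $\tau/(2-\tau)=s/(m+s-1)$, and (6.6) gives $u>\frac12$. Then $a_m\ge r$ and $\lceil2u\rceil\ge2$, contradicting (6.6).

If $s=\frac12$, then $a_m=r$ and $a_{m-1}+a_{m+1}=2r$. With $\tau=1/(r+2)$, inequality (6.3) gives $a_{m+1}>(r-1)/2$. Since $r$ is odd, $a_{m-1}\le(3r-1)/2$. Therefore
$$z(m)=\tfrac23z(m-1)+\tfrac13z(m+2)\le r-\tfrac13,$$
so $u\le\frac16$. But (6.6) gives $u>\frac{2r+1}{2(2r+3)}>\frac16$, a contradiction.

*Proof when $p\ge2$.* Put $\kappa=w_2/w_1$ and $g_j=(1-jw_2)/w_1$. Then
$$n_j=\lceil g_j\rceil_+,\qquad g_j-g_{j+1}=\kappa,\qquad g_j>h+\kappa(h-j).$$
Some $j$ has $n_j-n_{j+1}=p+1$. This implies $\kappa>p$. For that $j$ we also have $n_j\ge\max\{g_j,0\}+p+1-\kappa$. So for every integer $J$ with $0\le J\le m-1$,
$$N-p\ \ge\ \sum_{j=0}^Jg_j+1-\kappa\ >\ (J+1)h+1+\kappa\big[(J+1)(h-J/2)-1\big].$$
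The bracket is nonnegative because $J\le2h-1$ and $h\ge1$. Since $\kappa>2$, we get $N-p>(J+1)(3h-J)-1$. It therefore suffices to find $J$ with
$$(J+1)(3h-J)\ge d+1.\tag{6.7}$$

Suppose $m\ge7$. In every case $\tau(m+1)\ge r-m/2$, so $d\le2h^2+2h$. Take $J$ to be an integer nearest to $(3h-1)/2$. Then $J\le m-1$, and since $h\ge\frac72$,
$$(J+1)(3h-J)\ge\tfrac94h^2+\tfrac32h\ge2h^2+2h+1.$$

For $m\le6$, take $J=\min\{m-1,4\}$. The following tables verify (6.7) except for $d=7$ and $d=12$. The last row is the integer part of the left side of (6.7).

| $d$ | 5 | 6 | 8 | 9 | 10, 11 | 13 | 14 | 15, 16 |
|---|---|---|---|---|---|---|---|---|
| $3h$ | 4 | 9/2 | 36/7 | 27/5 | 6 | 33/5 | 48/7 | 15/2 |
| left side | 6 | 7 | 9 | 10 | 12 | 14 | 15 | 17 |

| $d$ | 17 | 18 | 19 | 20 | 21–24 | 25 | 26 | 27 |
|---|---|---|---|---|---|---|---|---|
| $3h$ | 54/7 | 39/5 | 90/11 | 25/3 | 9 | 66/7 | 29/3 | 108/11 |
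| left side | 18 | 19 | 20 | 21 | 25 | 27 | 28 | 29 |

If $d=12$, then $h=2$. So $n_0\ge2p+3$, $n_1\ge p+3$ and $n_2\ge3$, which gives $N-p\ge13$.

If $d=7$, then $h=\frac32$. When $\kappa\ge3$, we have $n_0>\frac32(1+\kappa)$ and $n_1\ge4$, so $N-p>\frac{11}2+\frac\kappa2\ge7$. When $\kappa<3$, we have $p=2$, $n_0\ge5$, $n_1\ge3$ and $n_2\ge1$. The rows $(5,3,1,0,\dots)$ would have $p=1$, so $N\ge10=d+1+p$. ∎

### 6.3. An extremal surface

Let $\mathfrak m$ be the maximal ideal of real-analytic germs at $0\in\mathbb R^2$. For $\Sigma$ as in §6.2 and analytic local coordinates $(x,y)$, let $I_\Sigma(x,y)$ be the ideal of germs whose Taylor coefficients vanish on $\Sigma$. It has codimension $N-1$ in $\mathfrak m$. Since the positive $n_j$ decrease strictly,
$$I_\Sigma(x,y)=\sum_{j\ge0}y^j\,\mathfrak m^{n_j}.$$

This ideal does not depend on $x$, and it is unchanged when $y$ is multiplied by a unit. Since $n_j-n_{j+1}\le p+1$, it is also unchanged when $y$ is altered by an element of $\mathfrak m^{p+1}$. For $p=0$ there is therefore only one such ideal. For $p\ge1$, all of them arise from coordinates of the form
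$$(x,\ y-b_2x^2-\dots-b_px^p),$$
where $(x,y)$ is a rotation of the standard coordinates. Thus the ideals $I_\Sigma$ form a semialgebraic family with $p$ parameters.

Let $\mathcal B$ be the Banach space of real power series in two variables with absolutely summable coefficients and no constant term. Say that $\varphi\in\mathcal B^d$ *avoids* $\Sigma$ if no $\xi\cdot\varphi$ with $\xi\ne0$ belongs to any of the ideals $I_\Sigma$.

*Sets with $N\ge d+1+p$.* Failure to avoid $\Sigma$ is a semialgebraic condition on a finite jet of $\varphi$. Its codimension is at least $(N-1)-p-(d-1)\ge1$. So it defines a nowhere dense subset of $\mathcal B^d$.

*The exceptional set.* Suppose that $\Sigma^*$ occurs in Lemma 6.1. Then $p\le1$, so only rotated linear coordinates need be considered. By compactness, avoiding $\Sigma^*$ is an open condition. We show that it can be satisfied.

Restriction to the unit circle identifies the homogeneous polynomials of degree $n$ with the span of $\cos j\theta$ and $\sin j\theta$, where $0\le j\le n$ and $j\equiv n\pmod 2$. For $n=m,m+1$, the number $na_n^*$ is even, so this space has a rotation-invariant subspace $U_n$ of dimension $a_n^*$. Indeed, take whole pairs $\cos j\theta,\sin j\theta$ with $j>0$, together with the constants if $a_n^*$ is odd.

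On the circle, $U_n$ is the solution space of a constant-coefficient differential equation of order $a_n^*$. So no nonzero element of $U_n$ vanishes to order $a_n^*$ at a point of the circle.

Let the components of $\varphi^*$ be a basis of the $d$-dimensional space
$$\operatorname{span}\{\text{monomials of degrees }1,\dots,m-1\}\oplus U_m\oplus U_{m+1}.$$
Suppose that an element of this space lies in $I_{\Sigma^*}(x,y)$ for some rotated coordinates. Then its terms of degree less than $m$ vanish. Its component in $U_n$ is divisible by $y^{a_n^*}$, and so vanishes too. Thus $\varphi^*$ avoids $\Sigma^*$.

*Conclusion.* There are only countably many sets $\Sigma$. By Lemma 6.1 and Baire's theorem, some $\varphi\in\mathcal B^d$ is immersive at $0$ and avoids every $\Sigma(w)$ with $0<w_1<w_2$ and $|w|<1/h$.

Let $f=\xi\cdot\varphi$ with $|\xi|=1$. Then $f\not\equiv0$. Suppose $\nabla f(0)=0$ and $h(f)>h$. In some analytic coordinates, the point $(h,h)$ then lies outside the Newton polyhedron of $f$. A separating line gives $w\ge0$ with $|w|<1/h$ and $w\cdot\alpha\ge1$ on the Taylor support of $f$. After increasing $w$ slightly, and exchanging the coordinates if necessary, we have $0<w_1<w_2$. Then $f\in I_{\Sigma(w)}$, a contradiction.

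So each $\xi\cdot\varphi$ either has nonzero gradient at $0$ or has height at most $h$. We use integration by parts in the first case and (VK) in the second. By compactness of the unit sphere, every smooth density $a\ge0$ supported sufficiently near $0$ satisfies
$$\Big|\int e^{-2\pi i\lambda\xi\cdot\varphi}\,a\Big|\lesssim\lambda^{-1/h}\log\lambda\qquad(|\xi|=1,\ \lambda\ge2).$$
Hence the image under $\varphi$ of a small disc has Fourier dimension at least $2/h=4/(m+\tau)$. Together with §6.1, this proves Theorem 2. ∎
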